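\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\hb}{\mathcal{H}(b)}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{\textbf{The closure of smooth functions in de Branges--Rovnyak spaces, from moduli of continuity to quasianalyticity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
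For every de Branges--Rovnyak space $\hb$ we determine the closure of the functions which have a prescribed degree of smoothness on the unit circle. The closure is the space generated by an explicit divisor of $b$. The smoothness may range from an arbitrary modulus of continuity, through $C^\infty$ and the Gevrey classes, up to quasianalytic classes. The divisor is described by sets of Beurling--Carleson type and the points at which their Marcinkiewicz sums converge. In the Gevrey range the second ingredient cannot be omitted. As an application, we characterize the cyclic singular inner functions in Bergman spaces with weights such as $\exp(-(1-|z|)^{-\beta})$.
\end{abstract}

\section{Introduction}

Let $b\not\equiv0$ be an analytic function in the unit disk $\D$ with $|b|\le1$, and let $\hb$ be the de Branges--Rovnyak space, the Hilbert space with reproducing kernel $(1-\conj{b(\lambda)}b(z))/(1-\conj\lambda z)$. This article is about the following question. Given a class $X$ of analytic functions with some smoothness on the unit circle $\T$, which elements of $\hb$ are norm limits of functions in $X\cap\hb$?

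We write $m$ for normalized Lebesgue measure on $\T$, and $|E|=m(E)$. For a finite positive measure $\sigma$ on $\T$, singular or not, we put
\[ S_\sigma(z)=\exp\Big(-\int_\T\frac{\zeta+z}{\zeta-z}\,d\sigma(\zeta)\Big). \]
The data attached to $b$ are then
\begin{equation}\label{data}
b=BS_\sigma,\qquad d\sigma=\log(1/|b|)\,dm+d\nu,\qquad \Delta=\sqrt{1-|b|^2}\ \text{ on }\T,
\end{equation}
where $B$ is a Blaschke product (possibly a unimodular constant) and $\nu$ is singular. For inner $b$, the space $\hb$ is the model space $K_b=H^2\ominus bH^2$.

The functions in the disk algebra $\A$ are always dense in $\hb$. This is due to Aleksandrov \cite{Al} for inner $b$, and to Aleman and Malman \cite{AM} in general. The polynomials form a dense subset exactly when $\log\Delta\in L^1$, see \cite{Sa}. For the class $\A^\infty$ of functions smooth up to $\T$, Limani and Malman treated model spaces in \cite{LM1}. In \cite{LM2} they proved, in essence, that $\A^\infty\cap\hb$ is dense if $\sigma$ is carried by countably many Beurling--Carleson sets $E$ satisfying
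\begin{equation}\label{assoc}
\int_E\log\Delta\,dm>-\infty .
\end{equation}
Malman \cite{M2} later showed that this condition is also necessary. He also solved the density problem for functions with Taylor coefficients $O(e^{-c\sqrt n})$ and for certain smaller classes, where arcs take the place of Beurling--Carleson sets \cite{M1}. For inner $b$, Limani \cite{Li} found the closure of the functions with a given modulus of continuity, assuming a strengthened Dini condition, and described the obstacles to removing that assumption. To our knowledge, no characterization was available for non-Dini moduli, or for the Gevrey classes with coefficients $O(e^{-cn^p})$, $0<p<1/2$, even when $b$ is inner.

We will treat the whole scale at once. Smoothness will be measured by an increasing function $\Lambda$: the error of approximation by polynomials of degree $n$ should be $O(e^{-c\Lambda(n)})$. Define $k$ by $k(\Lambda(x)/x)=\Lambda(x)$. Consider the closed sets $E$ which satisfy \eqref{assoc} and whose complementary arcs $I$ satisfy $\sum_I|I|k(|I|)<\infty$. In each of them, single out the subset
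\[ E^*=\Big\{\zeta\in E:\ \sum_I\frac{|I|^2}{\dist(\zeta,I)^2}<\infty\Big\}. \]
Let $\Gamma$ be a countable union of such sets $E^*$ which has the largest possible $(m+\sigma)$-measure. Our main result, Theorem \ref{main}, says that for every $b$,
\[ \operatorname{clos}_{\hb}\big(X\cap\hb\big)=\hil(BS_{\sigma|\Gamma}),\qquad\text{with equality of norms}. \]
The regularity required of $\Lambda$ is that $\Lambda(x)/x^q$ be non-increasing for some $q<1$. For $\Lambda=\log$ the theorem contains the density results of \cite{LM2} and \cite{M2}, which are not used in its proof, and it identifies the closure when density fails. Theorem \ref{fast} adds the faster rates, with the help of Volberg's theorem. Together, the two results cover every unbounded concave $\Lambda(x)=o(x)$ for which, say, $\Lambda(x)/x^{2/3}$ is eventually monotone.

Two consequences are worked out in Section \ref{appsec}. For an arbitrary modulus of continuity $\omega$, the sets $E^*$ can be replaced by $E$, and the condition on the arcs becomes $\sum|I|\log(1/\omega(|I|))<\infty$. The second consequence extends the Korenblum--Roberts theorem \cite{Ko2,Ro}. In particular, a singular inner function is cyclic in the Bergman space with weight $\exp(-(1-|z|)^{-\beta})$ if and only if it has no non-constant inner divisor $S$ with
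\[ \int_\T|S'|^{\beta/(1+\beta)}\,dm<\infty . \]
For $0<\beta<1$, a sufficient condition for cyclicity was given by Bergqvist, Limani and Malman \cite{BLM}, and Example \ref{example} shows that it is not necessary. Other earlier work on such weights includes \cite{Be,BEH,EKS}. Relations between integrability of $|S'|^p$ and sets of Beurling--Carleson type were studied by Ivrii and Nicolau \cite{IN}.

The proof has two halves. In Section \ref{constrsec} we show how to remove the part of $\sigma$ outside of $\Gamma$. The use of convex duality for such a purpose goes back to Korenblum \cite{Ko1}, and the idea of distributing mass below $\log(1/\Delta)$ comes from \cite{BM,M2}. The new point is to put the constraint on the Poisson integral itself, and not on the masses of arcs. A stopping time argument for the dual measure then produces the sets $E^*$. In Section \ref{permsec} we show that the part of $\sigma$ on $\Gamma$ cannot be removed. There we combine the method of subdomains of Khrushchev \cite{Kh} and Berman, Brown and Cohn \cite{BBC} with the $H^p$-estimate for Cauchy integrals, $p<1$, which underlies \cite{Al}. It is this combination that makes Dini conditions unnecessary. Section \ref{mainsec} joins the two halves by the duality scheme of \cite{AM,LM2}.

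Our arguments use the Hahn--Banach theorem. They do not give formulas for the approximants, and they do not address the problem in \cite{LM2} of explicitly constructing continuous Cauchy transforms.

\section{Smoothness classes and their Carleson sets}\label{classsec}

We write $\ip fg=\int_\T f\conj g\,dm$, and $P_+$ for the orthogonal projection of $L^2$ onto $H^2$. The Poisson kernel is $P_z(\zeta)=(1-|z|^2)/|\zeta-z|^2$, and $P[\,\cdot\,]$ is the Poisson integral. For an arc $I$, we let $3I$ be the concentric closed arc of length $\min(3|I|,1)$.

\subsection{Rates of approximation}

\begin{definition}
A \textit{rate} is an increasing homeomorphism $\Lambda$ of $[0,\infty)$ such that $\Lambda(x)/x^q$ is non-increasing for some $q\in(0,1)$.
\end{definition}

A function which has these properties for large $x$, such as $\log x$, is made into a rate by letting it be a multiple of $x^q$ on an initial interval. Until Section \ref{fastsec}, we fix a rate $\Lambda$ and put $\beta=q/(1-q)$. Since $\Lambda(x)/x$ is a decreasing bijection of $(0,\infty)$, we may define
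\[ k\big(\Lambda(x)/x\big)=\Lambda(x),\qquad \kappa(z)=k(1-|z|). \]
The function $k$ is continuous and decreasing, and $k(0+)=\infty$. If $t=\Lambda(x)/x$, then $t^\beta k(t)=(\Lambda(x)/x^q)^{1+\beta}$. Hence
\begin{equation}\label{doubling}
k(t)\le k(st)\le s^{-\beta}k(t),\qquad 0<s\le1 .
\end{equation}
Considering the cases $y\le x$ and $y\ge x$, we also get
\begin{equation}\label{young}
\min\{k(t),ty\}\le\Lambda(y)\le\max\{k(t),ty\},\qquad t>0,\ y\ge0 .
\end{equation}

\begin{definition}\label{classdef}
Let $e_p(f,x)$ be the distance in $H^p$ from $f$ to the analytic polynomials of degree at most $x$. Set
\begin{align*}
\A_\Lambda&=\{f\in\A: e_\infty(f,x)=O(e^{-c\Lambda(x)})\text{ for every }c>0\},\\
\B_\Lambda&=\{f\in H^2: e_1(f,x)=O(e^{-c\Lambda(x)})\text{ for some }c>0\}.
\end{align*}
A \textit{class of rate $\Lambda$} is any set $X$ with $\A_\Lambda\subset X\subset\B_\Lambda$.
\end{definition}

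Define $x_j$ by $\Lambda(x_j)=j$, $j\ge0$, and let $\Po_j$ be the space of analytic polynomials of degree at most $x_j$. Taking differences of best approximants, we see that $f\in\A_\Lambda$ if and only if
\begin{equation}\label{blocks}
f=\sum_{j\ge1}f_j,\qquad f_j\in\Po_j,
\end{equation}
with $\|f_j\|_\infty=O(e^{-cj})$ for every $c$. Likewise, each $f\in\B_\Lambda$ has an expansion \eqref{blocks} with $\|f_j\|_1=O(e^{-cj})$ for some $c>0$. Here are the principal examples.

\begin{enumerate}[(a)]
\item The class $\A^\infty$ and the analytic H\"older classes have rate $\log x$, and $k(t)\sim\log(1/t)$ as $t\to0$.

\item For $0<p<1$, the Gevrey class defined by $\hat f(n)=O(e^{-cn^p})$ has rate $x^p$, and $k(t)=t^{-p/(1-p)}$.

\item If $\alpha_n>0$ and $\log\alpha_n\asymp\Lambda(n)$ for large $n$, then $X(\alpha)=\{f:\sum\alpha_n|\hat f(n)|^2<\infty\}$ has rate $\Lambda$. Indeed, $\|f_j\|_{X(\alpha)}\le Ce^{Cj}\|f_j\|_\infty$ in \eqref{blocks}, and $e_2(f,x)^2\le\|f\|^2_{X(\alpha)}\sup_{n>x}\alpha_n^{-1}$.

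\item Let $\omega\not\equiv0$ be any modulus of continuity, and let $\Lip_\omega$ consist of those $f\in\A$ whose modulus of continuity on $\T$ is $O(\omega)$. Passing to a comparable function, we may assume that $\omega$ is concave and strictly increasing, with $\omega(1)=e^{-2}$. Then $\ell=\log(1/\omega)$ satisfies
\begin{equation}\label{ell}
\ell(st)\le\ell(t)+\log(1/s)\le s^{-1/2}\ell(t),\qquad 0<s,t\le1 .
\end{equation}
So $\Lambda(x)=\ell(1/x)$, $x\ge1$, defines a rate. For small $t=\Lambda(x)/x$, \eqref{ell} gives $k(t)-\log k(t)\le\ell(t)\le k(t)$, and thus $k\asymp\ell$. Jackson's theorem gives $\Lip_\omega\subset\B_\Lambda$. By Bernstein's inequality and concavity of $\omega$, the modulus of continuity of $f_j$ in \eqref{blocks} is at most $C\min(1,x_jt)\|f_j\|_\infty\le Ce^j\omega(t)\|f_j\|_\infty$. Hence $\A_\Lambda\subset\Lip_\omega$, and $\Lip_\omega$ has rate $\Lambda$.
\end{enumerate}

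\subsection{Associated sets}

\begin{definition}
A non-empty closed set $E\subset\T$ with complementary arcs $\{I\}$ is a \textit{$\Lambda$-set} if $\sum_I|I|k(|I|)<\infty$. We put
\[ M_E(\zeta)=\sum_I\frac{|I|^2}{\dist(\zeta,I)^2},\qquad E^*=\{\zeta\in E:M_E(\zeta)<\infty\}. \]
Given a Borel function $\Delta:\T\to[0,1]$, a $\Lambda$-set is \textit{associated} to $\Delta$ if \eqref{assoc} holds.
\end{definition}

The last term is borrowed from \cite{M2}. Every $\Lambda$-set of measure zero is associated. We will use Marcinkiewicz's observation that
\begin{equation}\label{marc}
|E\setminus E^*|=0 .
\end{equation}
Indeed, the term of $M_E$ corresponding to $I$ has integral $O(|I|)$ over $\T\setminus3I$, and almost every point lies in only finitely many arcs $3I$ and is not an endpoint of any $I$.

In the next two sections, $\Delta:\T\to[0,1]$ is a fixed Borel function.

\section{Construction of outer functions with small growth}\label{constrsec}

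\subsection{A covering lemma}

The sets $E^*$ enter through the following lemma.

\begin{lemma}\label{cover}
Let $\lambda$ be a positive measure on $\D$ with $\int\kappa\,d\lambda<\infty$, and let $F(\zeta)=\int_\D P_z(\zeta)\,d\lambda(z)$. Let $\tau$ be a finite positive measure on $\T$, and $0<s<1$. Then there is a $\Lambda$-set $E$ such that $F\le s$ holds $m$-almost everywhere on $E$, and $\tau(\{F\le s^4\}\setminus E^*)=0$.
\end{lemma}

\begin{proof}
For $j\ge0$, let $\lambda_j$ be the restriction of $\lambda$ to $\{2^{-j-1}<1-|z|\le2^{-j}\}$, and let $\phi_j=\int P_z\,d\lambda_j(z)$. Thus $F=\sum\phi_j$. Choose $N$ with $(1+12\pi2^{-N})^2\le1/s$, and let $\mathcal D_j$ be the partition of $\T$ into half-open dyadic arcs of length $2^{-j-N}$. Since $P_z(\zeta)/P_z(\zeta')\le(1+|\zeta-\zeta'|/(1-|z|))^2$, we have
\begin{equation}\label{harnack}
s\sup_{3I}\phi_j\le\inf_{3I}\phi_j,\qquad I\in\mathcal D_j .
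\end{equation}
Let $\psi_j$ be the function which equals $\inf_I\phi_j$ on each $I\in\mathcal D_j$, and put $G_j=\psi_0+\dots+\psi_j$, $G_{-1}=0$. For a level $a>0$, consider the family of stopping arcs
\[ \mathcal F_a=\bigcup_{j\ge0}\{I\in\mathcal D_j: G_{j-1}\le a<G_j\text{ on }I\}. \]
These arcs are pairwise disjoint, so their interiors are the complementary arcs of a non-empty closed set $E_a$. Outside of the arcs in $\mathcal F_a$ we have $sF\le\sum\psi_j\le a$. Hence
\begin{equation}\label{onE}
F\le a/s\quad\text{on $E_a$, except for countably many points.}
\end{equation}
If $\zeta\in3I$ with $I\in\mathcal F_a\cap\mathcal D_j$, then \eqref{harnack}, applied to $I$ and its ancestors, gives $F(\zeta)\ge sG_j|_I>sa$. Hence
\begin{equation}\label{far}
F(\zeta)\le sa\quad\Longrightarrow\quad\zeta\in E_a\ \text{ and }\ \dist(\zeta,I)\ge|I|\ \text{ for all }I\in\mathcal F_a .
\end{equation}

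We now average over the level. An arc $I\in\mathcal D_j$ belongs to $\mathcal F_a$ for an interval of levels $a$ of length $\psi_j|_I$. By \eqref{doubling},
\[ \int_0^\infty\sum_{I\in\mathcal F_a}|I|k(|I|)\,da=\sum_jk(2^{-j-N})\int_\T\psi_j\,dm\le2^{N\beta}\int_\D\kappa\,d\lambda<\infty . \]
So $E_a$ is a $\Lambda$-set for almost every $a$.

Next, let $Q_I(\zeta)=|I|^2/(|I|+\dist(\zeta,I))^2$ and $r_j=1-2^{-j}$. For $\xi\in I\in\mathcal D_j$ we have $Q_I(\zeta)\le C_N|I|P_{r_j\zeta}(\xi)$. Therefore
\[ \sum_{I\in\mathcal D_j}\psi_j|_I\,Q_I(\zeta)\le C_NP[\phi_j](r_j\zeta)=C_N\int P_{r_jz}(\zeta)\,d\lambda_j(z)\le16C_N\phi_j(\zeta). \]
In the last step we used that $1-|r_jz|^2\le4(1-|z|^2)$ and $|\zeta-z|\le2|\zeta-r_jz|$ in the annulus carrying $\lambda_j$. Summing over $j$, we obtain
\[ \int_0^\infty\sum_{I\in\mathcal F_a}Q_I(\zeta)\,da\le16C_NF(\zeta),\qquad\zeta\in\T . \]
Integrate this over $\{F\le1\}$ with respect to $\tau$. It follows that, for almost every $a$, the sum $\sum_{I\in\mathcal F_a}Q_I$ is finite $\tau$-almost everywhere on $\{F\le1\}$. Choose such a level $a\in(s^3,s^2)$ for which $E_a$ is also a $\Lambda$-set. By \eqref{onE} and \eqref{far}, the set $E=E_a$ has the required properties.
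\end{proof}

\subsection{The extremal problem}

The functions $u_n$ below will serve as logarithms of moduli of outer functions.

\begin{prop}\label{removal}\textbf{(Approximation of residual measures)}
Let $\tau$ be a finite positive measure on $\T$ such that $\tau(E^*)=0$ for every $\Lambda$-set $E$ associated to $\Delta$. Then there are bounded Borel functions $u_n$ such that $u_n\,dm\to\tau$ weak-star, and
\[ 0\le u_n\le\tfrac1n\log(1/\Delta)\ \text{ on }\T,\qquad P[u_n]\le P[\tau]+\tfrac1n\kappa\ \text{ in }\D . \]
\end{prop}

\begin{proof}
Fix $\varepsilon=1/n$. Let $R=\log(1/\Delta)$, which takes values in $[0,\infty]$, and let $\mathcal U$ be the convex set of bounded Borel functions $u$ with $0\le u\le\varepsilon R$. For $v$ in the real Banach space $C_0(\D)$, define
\[ \Psi(v)=\sup\Big\{\int_\T u\,dm:\ u\in\mathcal U,\ P[u]\le P[\tau]+(\varepsilon+v)\kappa\ \text{ in }\D\Big\}, \]
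with $\sup\emptyset=-\infty$. We claim that $\Psi(0)\ge\tau(\T)$.

The function $\Psi$ is concave and non-decreasing. Evaluation at the origin gives $\Psi(v)\le\tau(\T)+(\varepsilon+\|v\|_\infty)k(1)$, and the choice $u=0$ gives $\Psi(v)\ge0$ for $\|v\|_\infty\le\varepsilon$. Being bounded near $0$, the function $\Psi$ has a continuous supporting functional there, which is positive by monotonicity. Thus there is a positive measure $\lambda$ on $\D$ with $\int\kappa\,d\lambda<\infty$ and
\[ \Psi(v)\le\Psi(0)+\int_\D v\kappa\,d\lambda,\qquad v\in C_0(\D). \]
Take $u\in\mathcal U$ and a continuous $\chi:\D\to[0,1]$ of compact support. Since $\kappa\to\infty$ at $\T$, the function $v=(P[u]-\chi P[\tau])/\kappa$ lies in $C_0(\D)$, and clearly $\Psi(v)\ge\int u\,dm$. Letting $\chi$ increase to $1$, we get
\[ \int_\T u(1-F)\,dm+\int_\T F\,d\tau\le\Psi(0),\qquad u\in\mathcal U, \]
with $F$ as in Lemma \ref{cover}. The choice $u=\min(\varepsilon R,l)1_{\{F<1\}}$, $l\to\infty$, yields
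\[ \varepsilon\int_{\{F<1\}}R(1-F)\,dm+\int_\T F\,d\tau\le\Psi(0)<\infty . \]
In particular, $R$ is integrable on $\{F\le s\}$ for every $s<1$. The set $E$ in Lemma \ref{cover} is therefore associated to $\Delta$, and so $\tau(\{F\le s^4\})=0$. Letting $s\to1$, we find that $F\ge1$ holds $\tau$-almost everywhere, and the claim follows.

We can thus choose $u_n$ satisfying the two stated bounds and $\int u_n\,dm\ge\tau(\T)-1/n$. These integrals are bounded. Any weak-star limit point $\tau'$ of $u_n\,dm$ satisfies $P[\tau']\le P[\tau]$, with equality at the origin. By the maximum principle, $\tau'=\tau$.
\end{proof}

\section{Permanence of boundary values and inner factors}\label{permsec}

\subsection{A family of weak norms}

For $F\in H^2$, put $\|F\|_{(j)}=\sup\{|\ip Fp|:p\in\Po_j,\ \|p\|_\infty\le1\}$. By a \textit{weak norm} we will mean a norm on $H^2$ of the form
\[ \|F\|_*=\sum_{j\ge1}e^{-a_j}\|F\|_{(j)},\qquad\text{where } a_j\ge j\ \text{ and }\ a_j/j\to\infty . \]
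Note that $\|F\|_*\le\|F\|_2$. A weak norm embeds $H^2$ isometrically into an $\ell^1$-sum of finite-dimensional spaces. By the Hahn--Banach theorem, every $\|\cdot\|_*$-continuous functional is therefore of the form $\sum_je^{-a_j}\ip F{p_j}$, with $p_j\in\Po_j$ uniformly bounded. In view of \eqref{blocks},
\begin{equation}\label{dual}
\text{every $\|\cdot\|_*$-continuous functional equals $\ip{\,\cdot\,}\phi$ for some $\phi\in\A_\Lambda$.}
\end{equation}

\begin{lemma}\label{embed}
Let $\mu$ be a positive measure on $\D$ such that $\int\kappa\,d\mu<\infty$ and $\int P_z(\zeta)\,d\mu(z)\le1$ on $\T$. Then there are a weak norm and a Borel function $\rho:\D\to(0,1]$ such that $\log\rho\in L^1(\mu)$ and
\[ \int_\D|\rho F|^{1/2}\,d\mu\le C\|F\|_*^{1/2},\qquad F\in H^2 . \]
Moreover, convergence in this weak norm implies locally uniform convergence in $\D$.
\end{lemma}

\begin{proof}
We first choose the norm. For integers $c\ge1$, let $L_c(t)=\sup_{j\ge1}(cj-tx_{j-1})$. By \eqref{young} we have $j-1\le k(t/c)+tx_{j-1}/c$, and so $L_c(t)\le c+ck(t/c)$. Put $t_z=(1-|z|)/2$. By \eqref{doubling}, the function $L_c(t_z)$ is $\mu$-integrable. Let $d_1=0$, and for $c\ge2$ choose $d_c\ge L_c(1/c)$ so large that $\int(L_c(t_z)-d_c)^+d\mu\le2^{-c}$. Define
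\[ a_j=\sup_c\,(cj-d_c),\qquad L(t)=\sup_j\,(a_j-tx_{j-1})=\sup_c\,(L_c(t)-d_c). \]
Since $L_c(t)\le d_c$ for all large $c$, both $L(t)$ and $a_j$ are finite. Clearly $a_j\ge j$ and $a_j/j\to\infty$. The function $L\ge1$ is convex, and hence continuous. It is non-increasing, $L(0+)=\infty$, and $\int L(t_z)\,d\mu<\infty$.

Write $F_r(z)=F(rz)$. We claim that
\begin{equation}\label{means}
\int_\T|F_r|^{1/2}\,dm\le Ce^{L(1-r)/2}\|F\|_*^{1/2},\qquad 0<r<1 .
\end{equation}
Let $\phi\in\A$ with $\|\phi\|_\infty\le1$. The kernel $r^n\zeta^nP_r(\zeta)$ has $L^1$-norm $r^n$, and its $l$-th Fourier coefficient is $r^l$ for $l\ge n$. Its convolution with $\phi$ thus differs from $\phi_r$ by a polynomial of degree less than $n$. Hence $e_\infty(\phi_r,x)\le r^x$, and we may write $\phi_r=\sum_{j\ge1}p_j$ with $p_j\in\Po_j$ and $\|p_j\|_\infty\le2e^{-(1-r)x_{j-1}}$. It follows that
\[ |\ip{F_r}\phi|=|\ip F{\phi_r}|\le2e^{L(1-r)}\|F\|_* . \]
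By the Hahn--Banach theorem, $F_r$ is the Cauchy integral of a measure of total variation at most $2e^{L(1-r)}\|F\|_*$. By the Kolmogorov--Smirnov theorem, the Cauchy integral maps measures boundedly into $H^{1/2}$. This proves \eqref{means}, and with it the last assertion of the lemma.

Partition $\D$ into the sets $Z_n=\{z:n\le L(t_z)<n+1\}$, $n\ge1$, and put $\rho=e^{-3n}$ on $Z_n$. Then $\log\rho\in L^1(\mu)$. If $Z_n\neq\emptyset$, define $r$ by $1-r=\inf_{Z_n}t_z>0$, so that $L(1-r)\le n+1$. For $z\in Z_n$ we have $|z|\le r^2$ and $|z/r-z|\le(1-|z|)/2$. Subharmonicity and Harnack's inequality give
\[ |F(z)|^{1/2}\le P\big[|F_r|^{1/2}\big](z/r)\le3P\big[|F_r|^{1/2}\big](z). \]
By the hypothesis on $\mu$ and \eqref{means}, we get $\int_{Z_n}|F|^{1/2}d\mu\le Ce^{n/2}\|F\|_*^{1/2}$. It remains to multiply by $e^{-3n/2}$ and sum.
\end{proof}

\subsection{A sequence of subdomains}

\begin{lemma}\label{domains}
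Let $E$ be a $\Lambda$-set. There are simply connected domains $\Omega_N\subset\D$ containing $0$, such that each compact subset of $\D$ lies in $\Omega_N$ for all large $N$, and such that the following holds. If $\mu_{N,z}$ is the harmonic measure of $\Omega_N$ at $z\in\Omega_N$, and
\[ V_{N,z}(\zeta)=\int_\D P_\xi(\zeta)\,d\mu_{N,z}(\xi),\qquad\zeta\in\T, \]
then
\begin{enumerate}[(i)]
\item $V_{N,z}\le P_z$ everywhere on $\T$, and $\mu_{N,z}|\T=(P_z-V_{N,z})\,dm$ is carried by $E$;
\item $\int_\D\kappa\,d\mu_{N,z}<\infty$;
\item $V_{N,z}(\zeta)\to0$ as $N\to\infty$, for all $z\in\D$ and $\zeta\in E^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta=1-q$ and consider integers $N>2/\eta$. Cut each complementary arc of $E$ into $N$ equal open arcs, and call the resulting family $\mathcal I_N$. By \eqref{doubling},
\begin{equation}\label{cut}
\sum_{I\in\mathcal I_N}|I|k(|I|)<\infty,\qquad\sum_{I\in\mathcal I_N}\frac{|I|^2}{\dist(\zeta,I)^2}\le\frac{M_E(\zeta)}N .
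\end{equation}
For $I\in\mathcal I_N$, let $T_I=\{z\in\D:P[1_I](z)\ge\eta\}$. This is a lens bounded by $I$ and a circular arc $\gamma_I$. Since $P_z(\zeta)\le2/|\zeta-z|$, it lies within distance $2|I|/\eta$ of $I$. The lenses thus form a locally finite family in $\D$, and they miss the disk $|z|<1-2/(\eta N)$. The set $\D\setminus\bigcup T_I$ is open and has connected complement. So its component $\Omega_N$ containing $0$ is simply connected. The boundary of $\Omega_N$ lies in the union of $E$, the arcs $\gamma_I$, and a countable set.

For continuous $\phi$ on $\T$ we have $P[\phi](z)=\int_\T\phi\,d\mu_{N,z}+\int_\T\phi V_{N,z}\,dm$. This gives the formula in (i). The inequality $V_{N,z}\le P_z$ follows almost everywhere, and then everywhere by lower semicontinuity of $V_{N,z}$.

By Harnack's inequality, $\mu_{N,z}\le C\mu_{N,0}$, and for fixed $z$ the constant can be taken independent of large $N$. So it suffices to prove (ii) and (iii) for $z=0$. On $\gamma_I$, the measure $\mu_{N,0}$ is dominated by the harmonic measure of the larger domain $\D\setminus T_I$, which we now compute.

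Map $\D$ conformally onto the upper half-plane, so that $I$ goes to the negative axis and $0$ goes to $e^{i\pi|I|}$. Then $\D\setminus T_I$ goes to the sector $0<\arg w<\pi\eta$. The point $\xi\in\gamma_I$ corresponding to $w=ye^{i\pi\eta}$ satisfies
\[ 1-|\xi|^2=\frac{4\operatorname{Im}w\,\sin(\pi|I|)}{|w-e^{-i\pi|I|}|^2}\asymp|I|\min(y,1/y), \]
with constants depending only on $\eta$. Apply the map $w\mapsto w^{1/\eta}$ and recall that $|I|\le\eta/2$. In the parameter $Y=y^{1/\eta}$, the harmonic measure on $\gamma_I$ is seen to be at most $C|I|(1+Y^2)^{-1}dY$. Using \eqref{doubling}, the symmetry $Y\mapsto1/Y$, and $\eta\beta=q<1$, we obtain
\[ \mu_{N,0}(\gamma_I)\le C|I|,\qquad\int_{\gamma_I}\kappa\,d\mu_{N,0}\le C|I|k(|I|)\int_0^1Y^{-q}\,dY . \]
Now (ii) follows from \eqref{cut}.

If $\zeta\in E^*$ and $N$ is large, then \eqref{cut} shows that $\dist(\zeta,I)\ge4|I|/\eta$ for all $I\in\mathcal I_N$. Hence $P_\xi(\zeta)\le C|I|/\dist(\zeta,I)^2$ for $\xi\in\gamma_I$. Summing over $I$ gives $V_{N,0}(\zeta)\le CM_E(\zeta)/N$, which proves (iii).
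\end{proof}

\subsection{The permanence principle}

\begin{prop}\label{perm}\textbf{(Permanence on an associated set)}
For every $\Lambda$-set $E$ associated to $\Delta$, there is a weak norm with the following property. Suppose that $F_n,f\in H^2$, that $\|F_n-f\|_*\to0$, and that $\Delta F_n\to G$ in $L^2(E)$. Then $F_n\to f$ locally uniformly in $\D$, and
\begin{enumerate}[(i)]
\item $G=\Delta f$ almost everywhere on $E$;
\item if a singular inner function $S_\nu$ divides every $F_n$, then $S_{\nu|E^*}$ divides $f$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{domains}, the measure $\mu=\sum_N\varepsilon_N\,\mu_{N,0}|\D$ satisfies the hypotheses of Lemma \ref{embed} if the numbers $\varepsilon_N>0$ are small enough. Take the weak norm and the function $\rho$ from that lemma, and set $\rho=\Delta$ on $\T$. By \eqref{assoc}, Lemma \ref{domains}(i) and Harnack's inequality, we have $\log\rho\in L^1(\mu_{N,z})$ and
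\begin{equation}\label{both}
\int|\rho F|^{1/2}\,d\mu_{N,z}\le C_{N,z}\big(\|F\|_*+\|\Delta F\|_{L^2(E)}\big)^{1/2},\qquad F\in H^2 .
\end{equation}

To prove (i), choose polynomials $p_n$ with $\|F_n-f-p_n\|_2\to0$. Then $\|p_n\|_*\to0$, and $\Delta p_n\to G-\Delta f$ in $L^2(E)$. Let $\varphi:\D\to\Omega_N$ be a Riemann map fixing $0$. Its radial limits carry $m$ to $\mu_{N,0}$, so there is a bounded outer function $O$ with modulus $\rho\circ\varphi$ on $\T$. By \eqref{both}, the functions $O\cdot(p_n\circ\varphi)$ form a Cauchy sequence in $H^{1/2}$. They tend to zero pointwise in $\D$, and hence in $H^{1/2}$. In other words, $\rho p_n\to0$ in $L^{1/2}(\mu_{N,0})$. So $G=\Delta f$ almost everywhere on $E\cap\{V_{N,0}<1\}$. By Lemma \ref{domains}(iii) and \eqref{marc}, these sets cover almost all of $E$ as $N$ varies.

For (ii), we use the following fact. If $v_n\to v$ in $L^{1/2}$ of a probability measure, then
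\begin{equation}\label{usc}
\limsup_n\int\log|v_n|\le\int\log|v| .
\end{equation}
This follows by integrating $\frac12\log|v_n|\le\log(\delta+|v|^{1/2})+\delta^{-1}|v_n-v|^{1/2}$, and letting first $n\to\infty$ and then $\delta\to0$.

Jensen's inequality $\log|F(z)|\le\int\log|F|\,d\mu_{N,z}$ holds for polynomials. Lemma \ref{domains}(i) gives $\int|F|^2d\mu_{N,z}\le P[|F|^2](z)$, so by \eqref{usc} it holds for all $F\in H^2$. Applied to $F_n/S_\nu$, it reads
\[ \log|F_n(z)|+\int_\T(P_z-V_{N,z})\,d\nu\le\int\log|F_n|\,d\mu_{N,z} . \]
We may assume that $f\not\equiv0$. By part (i) and \eqref{both}, we have $\rho F_n\to\rho f$ in $L^{1/2}(\mu_{N,z})$. Since $\log\rho$ is integrable, \eqref{usc} yields
\[ \log|f(z)|+\int_\T(P_z-V_{N,z})\,d\nu\le\int\log|f|\,d\mu_{N,z}\le P[\log|f|](z). \]
The last step uses $\log|f|\le P[\log|f|]$ in $\D$, and Lemma \ref{domains}(i). The integrand on the left is non-negative, and it tends to $P_z$ on $E^*$ as $N\to\infty$. By Fatou's lemma,
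\[ \log|f|+P[\nu|E^*]\le P[\log|f|]\quad\text{in }\D . \]
Thus $f/S_{\nu|E^*}$ is dominated by the outer factor of $f$, and so it lies in $H^2$.
\end{proof}

\section{The closure of smooth functions in $\hb$ spaces}\label{mainsec}

\subsection{Some facts about $\hb$}

We return to the notation in \eqref{data}. The following description is standard, and valid for every $b$ (see \cite[Chapters I and II]{Sa} and \cite{AM}). A function $f\in H^2$ belongs to $\hb$ if and only if there is a constant $C$ such that
\begin{equation}\label{member}
|\ip{bh}f|\le C\|\Delta h\|_2
\end{equation}
for all $h\in H^2$, or equivalently for all polynomials $h$. If $[f]_b$ is the least such constant, then $\|f\|_{\hb}^2=\|f\|_2^2+[f]_b^2$. Equivalently, with
\[ \mathcal K=H^2\oplus\operatorname{clos}_{L^2}(\Delta H^2),\qquad\mathcal N=\{(bh,\Delta h):h\in H^2\}, \]
there is a unitary map $J:\hb\to\mathcal K\ominus\mathcal N$ of the form $Jf=(f,g)$. We also recall that $\hil(b_0)$ is contractively contained in $\hb$ if $b_0$ and $b/b_0$ lie in the unit ball of $H^\infty$.

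The next lemma is the closing step of the density proofs in \cite{AM} and \cite{LM2}.

\begin{lemma}\label{closing}
Let $Jf=(f,g)$. If $bg=\Delta f$ almost everywhere on $\{\Delta>0\}$, and $BS_\nu$ divides $f$, then $f=0$.
\end{lemma}

\begin{proof}
Since $g$ vanishes where $\Delta$ does, we have $bg=\Delta f$ on $\T$. The function $h=f/b$ is in the Smirnov class, and $h=\conj bf+\Delta g\in L^2$ on $\T$. Hence $h\in H^2$, and $Jf=(bh,\Delta h)\in\mathcal N$. So $Jf=0$.
\end{proof}

\subsection{The closure theorem}

Consider all countable unions of sets $E^*$, where $E$ is a $\Lambda$-set associated to $\Delta$. Among them there is one of largest $(m+\sigma)$-measure. We call it the \textit{core} and denote it by $\Gamma$. By maximality,
\begin{equation}\label{core}
(m+\sigma)(E^*\setminus\Gamma)=0\quad\text{for every associated $\Lambda$-set }E,
\end{equation}
so $\Gamma$ is unique up to an $(m+\sigma)$-null set.

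\begin{thm}\label{main}\textbf{(Closure theorem)}
Let $b=BS_\sigma$ be a non-zero function in the closed unit ball of $H^\infty$, let $\Lambda$ be a rate, and let $X$ be a class of rate $\Lambda$. Put $b_0=BS_{\sigma|\Gamma}$. Then $\hil(b_0)$ is isometrically contained in $\hb$, and it is the closure of $X\cap\hb$.

In particular, $X\cap\hb$ is dense in $\hb$ if and only if $\sigma$ is carried by countably many sets $E^*$, where each $E$ is closed and satisfies
\[ \sum_I|I|k(|I|)<\infty,\qquad\int_E\log(1-|b|^2)\,dm>-\infty . \]
\end{thm}

\begin{proof}
\textit{Step 1. If $\sigma(\T\setminus\Gamma)=0$, then $\A_\Lambda\cap\hb$ is dense in $\hb$.}

Let $f\in\hb$ be orthogonal to $\A_\Lambda\cap\hb$, and let $Jf=(f,g)$. Fix an associated $\Lambda$-set $E$, take the weak norm from Proposition \ref{perm}, and give $\mathcal K$ the norm $\|F\|_*+\|G\|_2$. By \eqref{dual}, a functional which is continuous in this norm is the inner product against a pair $(\phi,\psi)\in\mathcal K$ with $\phi\in\A_\Lambda$. If it annihilates $\mathcal N$, then $\phi\in\hb$ and $(\phi,\psi)=J\phi$, so it annihilates $(f,g)$ too. Consequently, there are $h_n\in H^2$ with
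\[ \|bh_n-f\|_*+\|\Delta h_n-g\|_2\to0 . \]
Apply Proposition \ref{perm} to $F_n=bh_n$ and $G=bg$. We find that $bg=\Delta f$ almost everywhere on $E$, and that both $B$ and $S_{\nu|E^*}$ divide $f$.

Now let $E$ run through the countably many sets which make up $\Gamma$. Since $\Gamma$ carries $\sigma$, it carries $\nu$ and contains almost all of $\{\Delta>0\}$. Lemma \ref{closing} gives $f=0$.

\medskip
\textit{Step 2. For general $b$, each $f\in\B_\Lambda\cap\hb$ lies in $\hil(b_0)$, and $\|f\|_{\hil(b_0)}\le\|f\|_{\hb}$.}

Let $Z=\T\setminus\Gamma$ and $y>0$. By \eqref{core}, Proposition \ref{removal} applies to $\tau=(\sigma+ym)|Z$. The bounded analytic functions $\Phi_n=S_\tau/S_{u_nm}$ satisfy $|\Phi_n|\le e^{\kappa/n}$, and they tend to $1$ locally uniformly. Moreover, $b_0\Phi_n=bW_n$, where $W_n$ is the bounded outer function with modulus $\exp(u_n-y1_Z)$. For a polynomial $h$ and $n\ge2$, inequality \eqref{member} gives
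\begin{equation}\label{test}
|\ip{b_0\Phi_nh}f|\le[f]_b\,\|\Delta W_nh\|_2\le[f]_b\,\big\|\Delta^{1-1/n}e^{-y1_Z}h\big\|_2 .
\end{equation}

We claim that $\ip{F_n}f\to0$, where $F_n=b_0h(\Phi_n-1)$. Expand $f$ as in \eqref{blocks}, with $\|f_j\|_1\le Ce^{-cj}$ and $0<c<1$. Since $F_n$ is bounded, $\ip{F_n}f=\sum_j\ip{F_n}{f_j}$. Each term tends to zero as $n\to\infty$, and for $0<r<1$,
\[ |\ip{F_n}{f_j}|=\Big|\int_\T F_n(r\zeta)\conj{f_j(\zeta/r)}\,dm(\zeta)\Big|\le Ce^{k(1-r)/n}\,r^{-x_j}\|f_j\|_1 . \]
For large $j$, take $1-r=cj/(8x_j)$. Then $r^{-x_j}\le e^{cj/4}$. Since $k(j/x_j)=j$, we also have $k(1-r)\le(8/c)^\beta j$ by \eqref{doubling}. So for all large $n$ the terms are bounded by $Ce^{-cj/2}$, and the claim follows by dominated convergence.

Letting $n\to\infty$ and then $y\to\infty$ in \eqref{test}, we obtain $|\ip{b_0h}f|\le[f]_b\|1_\Gamma\Delta h\|_2$. But $1_\Gamma\Delta=\sqrt{1-|b_0|^2}$. Hence $f\in\hil(b_0)$ and $[f]_{b_0}\le[f]_b$.

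\medskip
\textit{Step 3. Conclusion.}

Write $\Gamma=\bigcup E_n^*$. By \eqref{marc}, we have $|b_0|=|b|$ almost everywhere on each $E_n$. So the sets $E_n$ are associated to $\sqrt{1-|b_0|^2}$, and Step 1 shows that $X\cap\hil(b_0)$ is dense in $\hil(b_0)$. By Step 2 and the contractive containment $\hil(b_0)\subset\hb$, this set equals $X\cap\hb$, and the two norms agree on it. They therefore agree on all of $\hil(b_0)$, which is then the closure of $X\cap\hb$.

Finally, if $\hil(b_0)=\hb$, then the two spaces have the same reproducing kernel. Thus $|b_0|=|b|$ in $\D$, which means that $\sigma(\T\setminus\Gamma)=0$.
\end{proof}

\section{Some applications}\label{appsec}

\subsection{Arbitrary moduli of continuity}

\begin{cor}\label{moduli}\textbf{(Density theorem for $\Lip_\omega$)}
Let $\omega\not\equiv0$ be any modulus of continuity. Consider the non-empty closed sets $E$ for which
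\[ \sum_I|I|\log\frac1{\omega(|I|)}<\infty,\qquad\int_E\log(1-|b|^2)\,dm>-\infty, \]
and let $\Gamma_\omega$ be a countable union of such sets with largest $(m+\sigma)$-measure. Then the closure of $\Lip_\omega\cap\hb$ is $\hil(BS_{\sigma|\Gamma_\omega})$. In particular, $\Lip_\omega\cap\hb$ is dense in $\hb$ if and only if countably many such sets carry $\sigma$.
\end{cor}

\begin{proof}
By example (d) in Section \ref{classsec}, the sets in question are the associated $\Lambda$-sets. Put $\tau=m+\sigma$. It suffices to show that each $\Lambda$-set $E$ can be enlarged by countably many points to a $\Lambda$-set $\tilde E$ with $\tau(E\setminus\tilde E^*)=0$. Indeed, $\Gamma_\omega$ and $\Gamma$ then differ by a $\tau$-null set.

Split each complementary arc $I$ into Whitney arcs $W$ of lengths $|I|/(3\cdot2^{|i|})$, $i\in\mathbb Z$, so that $\dist(W,E)\asymp|W|$. By \eqref{ell}, we have $\sum_W|W|\ell(|W|)<\infty$. Put
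\[ A_W=\int_E\frac{d\tau(\zeta)}{\dist(\zeta,W)^2},\qquad n_W=\big\lfloor|W|A_W\big\rfloor+1 . \]
Cut each $W$ into $n_W$ equal open arcs, and let $\tilde E$ be the complement of all these arcs. Then
\[ \int_EM_{\tilde E}\,d\tau\le\sum_W|W|^2A_W/n_W\le\sum_W|W|\le1, \]
so $\tau(E\setminus\tilde E^*)=0$. At every point of $W$ we have $|W|A_W\le C\mathcal M\tau$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. By \eqref{ell} and the weak type inequality for $\mathcal M$,
\[ \sum_W|W|\,\ell(|W|/n_W)\le\sum_W|W|\ell(|W|)+\int_\T\log(1+C\mathcal M\tau)\,dm<\infty . \]
Thus $\tilde E$ is a $\Lambda$-set.
\end{proof}

\subsection{Model spaces and cyclic inner functions}

For inner functions, the criterion can be stated without reference to sets. If $\tau$ is a singular measure, let $|S_\tau'(\zeta)|=2\int|\xi-\zeta|^{-2}d\tau(\xi)\in[0,\infty]$ be the modulus of the angular derivative of $S_\tau$, and consider the condition
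\begin{equation}\label{deriv}
\int_\T\Lambda(|S_\tau'|)\,dm<\infty .
\end{equation}

\begin{thm}\label{cyclic}\textbf{(A Korenblum--Roberts theorem for general rates)}
Let $S_\nu$ be a singular inner function, and let $X$ be a class of rate $\Lambda$.
\begin{enumerate}[(i)]
\item $X\cap K_{S_\nu}$ is dense in $K_{S_\nu}$ if and only if $\nu$ is a countable sum of positive measures satisfying \eqref{deriv}.
\item $X\cap K_{S_\nu}=\{0\}$ if and only if no non-zero positive measure $\tau\le\nu$ satisfies \eqref{deriv}.
\item If $\log\alpha_n\asymp\Lambda(n)$ for large $n$, then the condition in (ii) holds if and only if the polynomial multiples of $S_\nu$ are dense in $X(\alpha^{-1})=\{f:\sum\alpha_n^{-1}|\hat f(n)|^2<\infty\}$.
\end{enumerate}
\end{thm}

\begin{proof}
Here $\Delta=0$, so the associated sets are the $\Lambda$-sets of measure zero. By Theorem \ref{main}, parts (i) and (ii) follow from two claims.

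The first claim is that $\nu|\Gamma$ is a countable sum of measures satisfying \eqref{deriv}. It is certainly a countable sum of measures $\tau$, each carried by a $\Lambda$-set $E$ of measure zero with $\int M_E\,d\tau<\infty$. On each complementary arc $I$ of $E$, apply \eqref{young} with $t=|I|$. This gives
\[ \int_\T\Lambda(|S_\tau'|)\,dm\le\sum_I|I|k(|I|)+2\int M_E\,d\tau<\infty . \]

The second claim is that a singular measure $\tau$ which satisfies \eqref{deriv}, and vanishes on $E^*$ for all associated $E$, is zero. Take $u_n$ from Proposition \ref{removal}, and put $A=|S_\tau'|$. For an arc $I$ with midpoint $\zeta_I$, let $z_I=(1-|I|)\zeta_I$. Since $|\xi-\zeta|\le C|\xi-z_I|$ for $\zeta\in I$ and $\xi\in\T$, we have $P[\tau](z_I)\le C|I|\inf_IA$. Hence
\begin{equation}\label{avg}
\frac1{|I|}\int_Iu_n\,dm\le CP[u_n](z_I)\le C|I|\inf_IA+\frac Cnk(|I|).
\end{equation}
Call $I$ \textit{light} if $|I|\inf_IA\le k(|I|)$. Fix a dyadic arc $Q$. Since $A<\infty$ almost everywhere, the maximal light dyadic subarcs $I$ of $Q$ cover almost all of $Q$. On such an arc, \eqref{young} gives $|I|\inf_IA\le\Lambda(A)$. If $I\neq Q$, then the parent of $I$ is not light, so \eqref{doubling} and \eqref{young} also give $k(|I|)\le2^\beta k(2|I|)\le2^\beta\Lambda(A)$ on $I$. From \eqref{avg} we now obtain
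\[ \int_Qu_n\,dm\le C\int_Q\Lambda(A)\,dm+\frac Cn|Q|k(|Q|), \]
with $C$ independent of $Q$ and $n$. It follows that the weak-star limit $\tau$ is dominated by $C\Lambda(A)\,dm$. Being singular, it is zero.

For (iii), note that $X(\alpha)$ is the dual of $X(\alpha^{-1})$ under the pairing of Taylor coefficients. The annihilator of the polynomial multiples of $S_\nu$ is $X(\alpha)\cap K_{S_\nu}$, and $X(\alpha)$ has rate $\Lambda$.
\end{proof}

For a point mass, \eqref{deriv} reduces to the classical condition $\int_1^\infty\Lambda(x)x^{-3/2}dx<\infty$ (see \cite{Be,BEH}). The Bergman space with weight $\exp(-(1-|z|)^{-\beta})$ is a space $X(\alpha^{-1})$ with $\log\alpha_n\asymp n^{\beta/(1+\beta)}$, which gives the criterion stated in the introduction. We now show that for these weights $E^*$ cannot be replaced by $E$.

\begin{example}\label{example}
Let $\Lambda(x)=x^p$ with $0<p<1/2$, so that $k(t)=t^{-\beta}$ with $\beta=p/(1-p)<1$. Define $l_n$ by
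\[ 2^nl_n^{1-\beta}=(n+2)^{-1/(1-p)},\qquad n\ge0 . \]
Then $l_{n+1}/l_n\le2^{-1/(1-\beta)}<1/2$. Let $E$ be the symmetric Cantor set whose $n$-th generation consists of $2^n$ arcs $Q$ of length $l_n$, and let $\nu$ give mass $2^{-n}$ to each of them. The middle gap of $Q$ has length comparable to $l_n$, so $E$ is a $\Lambda$-set of measure zero.

Let $0\le\tau\le\nu$. On the middle gap of $Q$ we have $|S_\tau'|\ge c\,\tau(Q)/l_n^2$, and $\tau(Q)^p\ge2^{n(1-p)}\tau(Q)$. Therefore
\[ \int_\T|S_\tau'|^p\,dm\ge c\,\tau(\T)\sum_n2^{n(1-p)}l_n^{1-2p}=c\,\tau(\T)\sum_n\frac1{n+2}, \]
which is infinite unless $\tau=0$. So $K_{S_\nu}$ contains no non-zero function of the Gevrey class, and $S_\nu$ is cyclic in the corresponding Bergman space, although $\nu$ is supported on a single $\Lambda$-set of measure zero.
\end{example}

\subsection{Smooth Cauchy transforms}

Theorem \ref{main} also gives a weighted form of Khrushchev's theorem \cite{Kh}, for every rate.

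\begin{cor}
Let $w:\T\to[0,1]$ be measurable, and let $X$ be a class of rate $\Lambda$. Then $X$ contains a non-zero Cauchy transform $P_+(wv)$, $v\in L^2$, if and only if $\int_E\log w\,dm>-\infty$ for some $\Lambda$-set $E$ of positive measure.
\end{cor}

\begin{proof}
Let $b$ be outer with $|b|^2=1-w^2/2$. It is invertible in $H^\infty$. So \eqref{member} holds for some $C$ if and only if $|\ip hf|\le C'\|wh\|_2$ on $H^2$ for some $C'$, that is, if and only if $f\in P_+(wL^2)$. By Theorem \ref{main}, $X\cap\hb\neq\{0\}$ exactly when $\sigma(\Gamma)>0$. Since $w>0$ almost everywhere on $\Gamma$, this means that $|\Gamma|>0$.
\end{proof}

\section{The end of the scale}\label{fastsec}

For the rate $\sqrt x$ we have $k(t)=1/t$. A $\Lambda$-set then has finitely many complementary arcs, and $E^*$ is its interior. So the core is the union $U$ of all open arcs on which $\log\Delta$ is integrable. We show that nothing changes after this point until quasianalyticity sets in. Definition \ref{classdef} will be used unchanged for the functions $\Lambda$ below, such as $x/\log^ax$, which need not be rates.

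\begin{thm}\label{fast}\textbf{(Closure theorem for fast approximation)}
Let $\Lambda$ be a concave increasing homeomorphism of $[0,\infty)$ such that $\Lambda(x)=o(x)$ and $\Lambda(x)/x^q$ is non-decreasing for some $q>1/2$. Let $\A_\Lambda\subset X\subset\B_\Lambda$.
\begin{enumerate}[(i)]
\item If $\int_1^\infty\Lambda(x)x^{-2}dx<\infty$, then the closure of $X\cap\hb$ is $\hil(BS_{\sigma|U})$.
\item If the integral diverges, then the closure is $\hb$ when $\log\Delta\in L^1$, and $K_B$ otherwise.
\end{enumerate}
\end{thm}

The density criterion contained in (i) is essentially due to Malman \cite{M1}. We include a short proof, modelled on the constructions in \cite{LM2}. It uses two known results, valid for $\Lambda$ as in the theorem.

Let $\mathcal E$ be the class of functions $\chi$ on $\T$ with $\hat\chi(n)=O(e^{-c\Lambda(|n|)})$ for all $c$. If the integral converges, then for any compact subset of an open arc, $\mathcal E$ contains a function which is supported in the arc and equals $1$ near the compact set. Moreover, $\chi v\in\mathcal E$ whenever $\chi\in\mathcal E$ and $v$ is real-analytic near the support of $\chi$ (see \cite{BMT}). If the integral diverges, then Volberg's theorem applies: a non-zero $G\in L^2$ with $\hat G(n)=O(e^{-c\Lambda(n)})$ as $n\to+\infty$, for some $c>0$, has $\log|G|\in L^1$ (see \cite{Vo} and \cite[Section VII.D and Addendum]{Koo}).

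\begin{proof}
If $\log\Delta\in L^1$, then $U=\T$ and the polynomials are dense in $\hb$, so we assume that $\log\Delta\notin L^1$. By Szeg\H o's theorem, the closure of $\Delta H^2$ is then $L^2(\{\Delta>0\})$. Note that $J\phi=(\phi,0)$ if $\phi\in K_\theta$ and $\theta$ is an inner divisor of $b$. The rational functions in $K_B$ are dense in $K_B$, and they belong to $\A_\Lambda$ since $\Lambda(x)=o(x)$. Note also that $X\subset\B_{\sqrt x}$, and that $\sum e^{-c\Lambda(n)}<\infty$ for all $c>0$.

We prove (i). By Theorem \ref{main} for the rate $\sqrt x$, we may replace $b$ by $BS_{\sigma|U}$. So we assume that $U$ carries $\sigma$, and we must prove density. Let $f$ be orthogonal to $\A_\Lambda\cap\hb$, with $Jf=(f,g)$. By the remarks above, $B$ divides $f$.

Fix an open arc $I$ on which $\log\Delta$ is integrable. Let $W$ be outer, with modulus $\Delta$ on $I$ and $1$ elsewhere. If $u$ vanishes outside of $I$ and $u/\Delta$ is bounded on $I$, then $JP_+u=(P_+u,-\conj bu/\Delta)$, because this pair is orthogonal to $\mathcal N$. Thus
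\begin{equation}\label{pairing}
\ip f{P_+u}_{\hb}=\int_I(\Delta f-bg)\frac{\conj u}\Delta\,dm .
\end{equation}
An estimate of Taylor coefficients shows that $P_+(\chi\conj H)\in\A_\Lambda$ for $\chi\in\mathcal E$ and $H\in H^\infty$. So \eqref{pairing} vanishes for $u=\zeta^n\chi\conj W$, where $n\in\mathbb Z$ and $\chi\in\mathcal E$ is supported in $I$. Hence $bg=\Delta f$ on $I$, and \eqref{pairing} vanishes for every $u$ as above.

Next, let $Y\subset I$ be compact, let $\theta=S_{\nu|Y}$, and let $\chi\in\mathcal E$ be supported in $I$ and equal to $1$ near $Y$. Then $(1-\chi)\theta\in\mathcal E$. For a polynomial $p$, put $s=\theta\conj{\zeta pW}$. We have $P_+s\in K_\theta$, the function $P_+(\chi s)$ lies in $\hb$ and is orthogonal to $f$, and their difference lies in $\A_\Lambda$. Therefore
\[ 0=\ip f{P_+s}_{\hb}=\int_\T f\conj\theta\,\zeta pW\,dm . \]
Since $W$ is outer, $\theta$ divides $f$. Varying $Y$ and $I$, we conclude from Lemma \ref{closing} that $f=0$.

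We prove (ii). Let $f\in X\cap\hb$ and $Jf=(f,g)$. The Taylor coefficients of $f$ are $O(e^{-c\Lambda(n)})$ for some $c>0$. The same holds, with a smaller $c$, for $P_+(\Delta g)=-P_+(\conj bf)$. Since $\log|\Delta g|\notin L^1$, Volberg's theorem gives $\Delta g=0$. So $P_+(\conj bf)=0$, that is, $f\in K_{BS_\nu}$. Theorem \ref{main}, applied to the inner function $BS_\nu$ and the rate $\sqrt x$, now shows that $f\in K_B$. We noted above that the closure contains $K_B$, and the theorem follows.
\end{proof}

\end{document}
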